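\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\BBE}{{\mathbb E}}
\newcommand{\BBP}{{\mathbb P}}
\newcommand{\ts}{\widetilde{\sigma}}

\title{A short proof of the ring Pl\"unnecke--Ruzsa\\ entropy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Building on work of M\'ath\'e and O'Regan, Li, Gavalakis and Kontoyiannis
recently bounded the entropy of a sum of $m$ products, each of $n$
independent copies of a random variable $X$, in terms of the additive and
multiplicative doubling constants of $X$. We give a one-page proof of this
``ring Pl\"unnecke--Ruzsa inequality'', which uses only the chain rule and
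data processing for mutual information, and which covers continuous and
discrete random variables at once. The main idea is to condition on all but
one of the factors of one product, so that each new factor has the same
cost. As a result, the bound becomes linear in $n$ instead of quadratic.
An example shows that linear growth is necessary.
\end{abstract}

\section{Introduction}

\subsection{Entropy inequalities for sums of products}

The Pl\"unnecke--Ruzsa inequality says that a set with a small sumset also
has small iterated sumsets. Like many results in additive combinatorics, it
has counterparts for discrete entropy~\cite{ruzsa,tao} and for differential
entropy~\cite{KM}. In a ring, one may ask in the same way whether control of
both $X+X'$ and $XX'$ gives control of longer sums of products.

Let $X,X'$ be independent and identically distributed (i.i.d.) continuous
random variables, that is, real random variables with a density, and suppose
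$\log|X|$ is integrable. The \emph{doubling}, \emph{difference} and
\emph{multiplicative doubling constants} of $X$ are
\[
\sigma=h(X+X')-h(X),\qquad
\delta=h(X-X')-h(X),\qquad
\ts=h(XX')-h(X)-\BBE[\log|X|].
\]
For a discrete, almost surely nonzero $X$ with values in an integral domain,
they are defined with $H$ in place of $h$ and without the term
$\BBE[\log|X|]$. As in~\cite{LGK}, the four entropies in these definitions
are always assumed finite. Given i.i.d.\ copies $X_{i,j}$ of $X$ and
integers $m,n\geq1$, write
\[
S_{m,n}=\sum_{i=1}^m\prod_{j=1}^nX_{i,j}.
\]
The general ring Pl\"unnecke--Ruzsa inequality of Li, Gavalakis and
Kontoyiannis~\cite[Theorems~7.6 and~7.7]{LGK} states that
\begin{equation}\label{eq:LGK}
\begin{split}
h(S_{m,n})
&\leq h(S_{1,n})+(m-1)\big[(n+2)(n-1)\ts+(n-1)\delta+\sigma\big]\\
&\leq h(X)+\big((m-1)(n+2)+1\big)(n-1)\ts+(m-1)(n-1)\delta\\
&\qquad+(m-1)\sigma+(n-1)\BBE[\log|X|],
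\end{split}
\end{equation}
and that the same holds for discrete entropy, without the last term.

\subsection{Outline of main results}

Section~\ref{s:prelim} recalls the elementary facts we use and describes the
earlier proofs. The remaining two sections contain the following.

\medskip

\noindent
{\bf A short proof, with a linear bound.}
In Section~\ref{s:main} we prove~\eqref{eq:LGK}, in both its continuous and
its discrete form, with the factor $n+2$ replaced by $4$. The proof consists
of one chain-rule expansion, followed by a recursion with constant
increments. It assumes no sumset inequality and no result from~\cite{LGK}.

\medskip

\noindent
{\bf On the size of the constants.}
In Section~\ref{s:sharp} we show, for differential entropy and for every $m$
and $n$, that the total weight $(m-1)n$ given to $\delta$ and $\sigma$
cannot be reduced.

\section{Preliminaries and some prior work}
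\label{s:prelim}

\subsection{Mutual information}

Mutual information is defined for arbitrary random variables in standard
Borel spaces and takes values in $[0,\infty]$; see, e.g.,~\cite{PW}. The
conditional mutual information $I(A;B|C)$ is the average over $C$ of the
mutual information under the conditional law. We use the \emph{chain rule}
and \emph{data processing},
\[
I(A,B;C)=I(A;C)+I(B;C|A),\qquad I(f(A);C)\leq I(A;C),
\]
which also hold conditionally. The chain rule gives at once:
\begin{itemize}
\item[(a)] $I(A;B|C)\leq I(A;B,C)$, with equality if $A$ and $C$ are
independent;
\item[(b)] $I(A;B,C)=I(A;B)$, if $C$ is independent of $(A,B)$;
\item[(c)] $I(A,B;C)\leq I(A;C)+I(B;C)$, if $A$ and $B$ are conditionally
independent given $C$.
\end{itemize}
In particular, if $T,U,V$ are independent and $*$ is either addition or
multiplication, then
\begin{equation}\label{eq:drop}
I(T*U*V;V)\leq I(T,U*V;V)=I(U*V;V).
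\end{equation}

Let $U,V$ be independent and continuous, with $h(U)$ finite and, for the
second identity below, with $\log|V|$ integrable. Since $h(U+v)=h(U)$ and
$h(Uv)=h(U)+\log|v|$ for constant $v\neq0$,
\begin{equation}\label{eq:dict}
h(U\pm V)=h(U)+I(U\pm V;V),\qquad
h(UV)=h(U)+\BBE[\log|V|]+I(UV;V).
\end{equation}
In each identity, the left side is finite exactly when the mutual
information is. For discrete random variables in an integral domain, with
$V\neq0$ a.s., the same identities hold for $H$, without the term
$\BBE[\log|V|]$. Therefore, in both settings,
\begin{equation}\label{eq:constants}
\sigma=I(X+X';X'),\qquad \delta=I(X-X';X'),\qquad \ts=I(XX';X')=I(XX';X).
\end{equation}

\subsection{Earlier proofs}

The proof of~\eqref{eq:LGK} in~\cite{LGK} extends an argument of M\'ath\'e
and O'Regan~\cite{MO} for discrete entropy. It combines an upper bound on
$h(X(Y+Z))$, a Ruzsa-type inequality for dependent triples, and a lower
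bound on the joint entropy of three dependent products. These feed an
induction that carries the entropies of all partial products, which are then
eliminated with a multiplicative Pl\"unnecke--Ruzsa inequality. The $k$th
step of that induction costs a multiple of $k\ts$, which is why the result
is quadratic in $n$. A quadratic bound for discrete entropy was obtained
independently, by a similar induction, in an arXiv version of~\cite{MO}. We
are not aware of other proofs; the later papers~\cite{GGK,Li} on entropic
sum-product inequalities are concerned with lower bounds.

From~\cite{MO,LGK} we keep the plan of adding one factor at a time, and the
identity
\begin{equation}\label{eq:identity}
ZX+WY=(Z+W)Y+Z(X-Y).
\end{equation}
Its use, and the use of dilates in place of products, have combinatorial
precedents in the work of Katz and Tao~\cite{KT} and of Bourgain, Katz and
Tao~\cite{BKT}. Inequality~\eqref{eq:drop} is the Kaimanovich--Vershik
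inequality~\cite{KV}, with the data-processing proof of~\cite{madiman,KM}.
The treatment of sumset bounds as statements about mutual information also
comes from~\cite{KM}. What is new here is Lemma~\ref{lem:step} and the
conditional quantity~\eqref{eq:J} to which it is applied.

\section{The ring Pl\"unnecke--Ruzsa inequality}
\label{s:main}

The following is our main result. Since $\ts\geq0$ and
$4(n-1)\leq(n+2)(n-1)$ for all $n\geq1$, it contains both bounds
in~\eqref{eq:LGK}.

\begin{theorem}[Linear ring Pl\"unnecke--Ruzsa inequality]\label{thm:main}
Let $X$ be a continuous random variable with $\log|X|$ integrable. Then, for
all $m,n\geq1$,
\begin{align*}
h(S_{m,n})
&\leq h(S_{1,n})+(m-1)\big[(n-1)(4\ts+\delta)+\sigma\big]\\
&\leq h(X)+(4m-3)(n-1)\ts+(m-1)(n-1)\delta+(m-1)\sigma+(n-1)\BBE[\log|X|].
\end{align*}
If instead $X$ is discrete, takes values in an integral domain, and is
a.s.\ nonzero, the same bounds hold with $H$ in place of $h$ and without the
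last term.
\end{theorem}

The effect of one extra factor is described by the next lemma. In it, the
random variables are either all real or all discrete in an integral domain.

\begin{lemma}\label{lem:step}
If $W,X,Y,Z$ are independent and $Y,Z$ are a.s.\ nonzero, then
\[
I(ZX+WY;WY|Z)\leq I(Z+W;W)+I(X-Y;Y)+I(WY;Y)+2I(ZX;Z)+I(ZY;Z).
\]
\end{lemma}

\noindent
{\sc Proof. }
Write $S=ZX+WY$, $F=Z+W$ and $D=Z(X-Y)$, so that $S=FY+D$
by~\eqref{eq:identity}. Given $Y$, knowing $WY$ is the same as knowing $W$,
so the chain rule gives
\begin{equation}\label{eq:expand}
I(S;WY|Z)\leq I(Y,S,Z;WY)=I(Y;WY)+I(S;W|Y)+I(Z;W|S,Y).
\end{equation}
For the last term, $(W,S,Y)$ and $(W,ZX,Y)$ determine each other, so by (a)
and (b),
\[
I(Z;W|S,Y)\leq I(Z;W,ZX,Y)=I(Z;ZX).
\]
For the middle term, $S$ is a function of $(F,D,Y)$, while $(W,F)$ and
$(W,Z)$ determine each other. By the chain rule, (a) and (b),
\[
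I(S;W|Y)\leq I(F;W|Y)+I(D;W|F,Y)\leq I(F;W)+I(D;W,Z,Y)=I(F;W)+I(D;Z,Y).
\]
Finally, given $Z$, knowing $D$ is the same as knowing $X-Y$. Also,
$D=ZX-ZY$, where $ZX$ and $ZY$ are conditionally independent given $Z$. By
the chain rule, data processing and (c),
\[
I(D;Z,Y)=I(D;Z)+I(X-Y;Y)\leq I(ZX;Z)+I(ZY;Z)+I(X-Y;Y).
\]
Substituting these three bounds in~\eqref{eq:expand} proves the lemma.
\hfill$\Box$

\medskip

\noindent
{\sc Proof of Theorem~\ref{thm:main}. }
Let $X_1,Y_1,X_2,Y_2,\ldots$ be i.i.d.\ copies of $X$, and put
$P_k=X_1\cdots X_k$ and $Q_k=Y_1\cdots Y_k$. By~\eqref{eq:drop}
and~\eqref{eq:constants}, for $k\geq1$,
\begin{equation}\label{eq:prod}
I(Q_{k+1};Y_{k+1})\leq I(Y_kY_{k+1};Y_{k+1})=\ts.
\end{equation}
Define
\begin{equation}\label{eq:J}
J_k=I(P_k+Q_k;Q_k\,|\,X_1,\ldots,X_{k-1}),
\end{equation}
so that $J_1=\sigma$. Fix the values of $X_1,\ldots,X_{k-1}$, let $a\neq0$
be their product (with $a=1$ if $k=1$), and apply Lemma~\ref{lem:step} to
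\[
(W,X,Y,Z)=(Q_k,\;X_{k+1},\;Y_{k+1},\;aX_k).
\]
Cancelling $a$ shows that $I(ZX;Z)=I(ZY;Z)=\ts$. Also $I(X-Y;Y)=\delta$,
and $I(WY;Y)\leq\ts$ by~\eqref{eq:prod}. Averaging over
$X_1,\ldots,X_{k-1}$, we obtain
\[
J_{k+1}\leq J_k+4\ts+\delta.
\]
Since $Q_n$ is independent of $(X_1,\ldots,X_{n-1})$, it follows by (a) that
\[
I(P_n+Q_n;Q_n)\leq I(P_n+Q_n,X_1,\ldots,X_{n-1};Q_n)=J_n
\leq(n-1)(4\ts+\delta)+\sigma.
\]

It remains to return to entropies. By~\eqref{eq:dict} and~\eqref{eq:prod},
each new factor adds at most $\ts+\BBE[\log|X|]$ to the entropy of a
product. Hence $h(S_{1,n})=h(Q_n)$ is finite, and
\[
h(S_{1,n})\leq h(X)+(n-1)\big(\ts+\BBE[\log|X|]\big).
\]
Similarly, by~\eqref{eq:dict} and~\eqref{eq:drop}, each new summand adds at
most $I(P_n+Q_n;Q_n)$ to the entropy of a sum of such products. Hence
\[
h(S_{m,n})\leq h(S_{1,n})+(m-1)\,I(P_n+Q_n;Q_n).
\]
The last three displays give both bounds. In the discrete case, the only
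change is that $\BBE[\log|X|]$ is absent from~\eqref{eq:dict}.
\hfill$\Box$

\medskip

The conditioning in~\eqref{eq:J} is what keeps the argument short. It turns
the long product $P_k$ into a dilate of a single copy of $X$, so that three
of the error terms in Lemma~\ref{lem:step} are exactly $\ts$ at every step.
Moreover, it can be removed at the end at no cost.

\section{On the size of the constants}
\label{s:sharp}

Suppose that $X$ is discrete and that $\sigma$ and $\ts$ are both at most
$\log K$. The entropic Ruzsa triangle inequality gives
$\delta\leq2\sigma$~\cite{tao}, so Theorem~\ref{thm:main} yields
\[
H(S_{m,n})\leq H(X)+\big[(n-1)+(m-1)(6n-5)\big]\log K.
\]
The corresponding bound in~\cite{LGK,MO} has $n^2+3n-3$ in place of $6n-5$.

We do not know the best coefficient of $\ts$ in Theorem~\ref{thm:main}. For
differential entropy, the following example shows that the coefficients of
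$\delta$ and $\sigma$ have the smallest possible sum.

\begin{example}
Fix $m,n\geq1$ and $0<p<1$. For $t\geq2$, let $X=Ut^B$, where $U$ is uniform
on $[1,2]$ and $B$ is an independent Bernoulli$(p)$ random variable. Write
$X_{i,j}=U_{i,j}t^{B_{i,j}}$ accordingly, and let $N=\max_i\sum_jB_{i,j}$.

Given all the $B_{i,j}$, the sum $\sum_i\pm\prod_jX_{i,j}$, with any fixed
choice of signs, lies in an interval of length at most $m2^nt^N$. If we also
condition on all the $U_{i,j}$ except one, chosen from a row that attains
$N$, the sum is uniform on an interval of length at least $t^N$. Conditioning
on the $B_{i,j}$ changes the entropy by at most $mn\log2$, so, as
$t\to\infty$,
\[
h\Big(\sum_{i=1}^m\pm\prod_{j=1}^nX_{i,j}\Big)=\BBE[N]\log t+O(1).
\]
Together with $\BBE[\log X]=p\log t+O(1)$, the cases with one or two factors
or summands show that $\ts=O(1)$, and that $\sigma$ and $\delta$ both equal
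$p(1-p)\log t+O(1)$. Also, since $\BBE[N]\geq\BBP(N\geq1)$,
\[
h(S_{m,n})-h(S_{1,n})\geq\big(1-(1-p)^{mn}-np\big)\log t+O(1).
\]
Now suppose that
$h(S_{m,n})\leq h(S_{1,n})+\alpha\ts+\beta\delta+\gamma\sigma$ for all $X$,
with $\alpha,\beta,\gamma$ depending only on $m$ and $n$. Letting
$t\to\infty$ and then $p\to0$, we find that
\[
\beta+\gamma\geq\lim_{p\to0}\frac{1-(1-p)^{mn}-np}{p(1-p)}=(m-1)n,
\]
which is the value attained in Theorem~\ref{thm:main}.
\end{example}

\end{document}
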